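# Equilibrium Networks under a Spreading Attack Have Linearly Many Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the network formation game of Chen, Jabbari, Kearns, Khanna and Morgenstern (2019). Each of $n$ players buys links at cost $\alpha>0$. An attack then starts at a random vertex and crosses each link with probability $p$. A player's benefit is the expected size of her component among the survivors. Chen et al. proved that Nash equilibria have $O(n\log n/p)$ links and asked whether the logarithm can be removed.

We show that it can: every equilibrium has $O(n/p)$ links, for all $p$ and $\alpha$. It follows that, for fixed $p$ and $\alpha$, every equilibrium with at least one link has welfare $\Theta(n^2)$. For bilateral link formation, which was also left open, we prove the bound $\lceil 1/p\rceil(n-1)$. Both bounds on the number of links hold for every distribution of initially attacked sets, and in this generality they are tight up to constants.

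## 1 Network Formation Games

The players are the vertices of a set $V$ of size $n\ge4$. Player $v$ chooses a set $S_v\subseteq V\setminus\{v\}$ of *requests*, and the profile $S$ determines a simple graph $G=G(S)$. Under *unilateral link formation* (ULF), the link $vw$ is built if at least one endpoint requests it. Under *bilateral link formation* (BLF), both must request it. We write $m$ for the number of links of $G$, and $N(v)$ and $\deg v$ for the neighborhood and degree of $v$ in $G$.

Given a *link cost* $\alpha>0$ and benefit functions $\operatorname{ben}_v$, the *utility* of $v$ is
$$U_v(S)=\operatorname{ben}_v(G(S))-\alpha|S_v|.$$
The *welfare* of $S$ is $\sum_v U_v(S)$.

A profile is a *Nash equilibrium* (NE) if no player gains by changing her strategy. It is *sale-stable* if no player gains by withdrawing a single request. Under BLF, it is *pairwise stable* (PS) [8] if it is sale-stable and no absent link would help one of its endpoints without hurting the other. We use NE with ULF and PS with BLF. Both imply sale-stability.

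In a sale-stable profile under ULF, each link is requested by exactly one endpoint, its *owner*. In a sale-stable profile under BLF, every request is returned. In both cases,
$$\operatorname{val}(v,w):=\operatorname{ben}_v(G)-\operatorname{ben}_v(G-vw)\ \ge\ \alpha>0\qquad\text{for all }w\in S_v. \tag{1}$$

The *price of anarchy* is the largest possible welfare divided by the smallest welfare of an equilibrium. Following [4], under ULF we consider it for the *non-trivial* equilibria, those with at least one link.

## 2 Adversary Model

Fix $p\in(0,1)$ and put $q=1-p$. An *adversary* is a probability distribution on sets $Z\subseteq V$ of *seeds*. It does not depend on the built graph. The *uniform adversary* takes a single seed uniformly at random, which gives the game of [4].

Each link is *open* with probability $p$ and *closed* otherwise, independently of the other links and of $Z$. A vertex set $Q$ *reaches* a vertex $x$ in a graph if an open path of that graph, possibly of length $0$, joins a vertex of $Q$ to $x$. The attack kills the set $K$ of vertices that $Z$ reaches in $G$. Survivors can use all links of $G-K$, open or closed.

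Let $X_v$ be the size of the component of $v$ in $G-K$, with $X_v=0$ if $v\in K$. The benefit of $v$ is
$$\operatorname{ben}_v(G)=\mathbb E[X_v].$$

We adapt the notion of *relevance* from [10, 11]. Let $\operatorname{rel}(vw,v)$ be the number of vertices connected to $v$ in $G-K$ but not in $G-K-vw$. It is $0$ unless $vw$ is a bridge of $G-K$. If $vw$ is a bridge of a component $Y$, then its relevances for $v$ and for $w$ add up to $|Y|$.

## 3 Previous and Related Work

Bala and Goyal [1] introduced network formation with reachability benefits. Kliemann [10, 11] added an adversary that destroys one link. Goyal et al. [5] studied an attack that spreads deterministically, with optional immunization, and showed that equilibria have at most $2n-4$ links. Doubez, Lenzner and Wunderlich [3] recently sharpened the welfare bounds for that game. Blume et al. [2] considered contagion when only direct links give benefit.

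Probabilistic spread with reachability benefits is due to Chen et al. [4], who work with ULF, the uniform adversary and constant $\alpha$. They prove the following.

- Every NE has $O(n\log n/p)$ links, and some have $\Omega(n)$ links.
- If $p=\kappa/n$ for a constant $\kappa<1$, every NE has $O(n)$ links.
- A non-trivial NE has a component of linear size. If it has $O(n/p)$ links, its welfare is $\Omega(n^2)$.

They ask whether the number of links is $O(n)$ for constant $p$, and note that this would make the welfare bound unconditional. They also leave bilateral link formation for future work. The $O(n\log n)$ bound is the one still quoted in [3], and we know of no later improvement.

In Kliemann's analysis of bilateral formation [11], all relevance sits on the *bridge tree*. A long branch of this tree is essentially unique, because two of them would be bypassed by a new link. We use the bridge tree of the surviving graph in Section 5 and a purchased bypass in Section 7. Section 6 has a loosely similar step for the spread of the attack, with the bypass supplied by other players' open links. The players who cannot be bypassed correspond to the links of a forest, so they are few.

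That count is also related to the sampling lemma of Karger, Klein and Tarjan [9]. Exposing a percolation in independent rounds is the standard sprinkling method. Section 7 follows the outline of the welfare argument in [4].

**Our Contribution.** We prove that a sale-stable profile under ULF has $O(n/p)$ links, for every adversary, every $p$ and every $\alpha>0$ (Theorem 2). This answers the question of [4]. Under BLF the bound is $\lceil1/p\rceil(n-1)$ (Theorem 1). For the uniform adversary and fixed $p$ and $\alpha$, the price of anarchy is therefore $O(1)$ under ULF, and also under BLF if $\alpha<1$ (Theorem 3). Theorem 4 shows that the order $n/p$ cannot be improved for general adversaries.

The logarithm in [4] arises from requiring a whole subgraph to stay connected by open links with high probability. We instead find one player whose neighborhood is infected with a failure probability exponentially small in her own degree.

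**Open Problems.** The example in Theorem 4 uses a non-uniform adversary and a small $\alpha$. For the uniform adversary and constant $\alpha$, we do not know whether the factor $1/p$ is needed as $p\to0$. For $p=\kappa/n$ with $\kappa<1$ it is not, by [4]. The constant in Theorem 2 is very large, and we have not tried to optimize it. We do not treat immunization.

**Technical Note.** We use two standard inequalities.

- *Harris* [6]. Suppose finitely many links are open independently. If the event $\mathcal I$ is preserved by opening links and the event $\mathcal D$ is preserved by closing links, then $\Pr[\mathcal D\cap\mathcal I]\le\Pr[\mathcal D]\Pr[\mathcal I]$.
- *Hoeffding* [7]. Among $M$ independent trials, each with success probability at least $1/2$, at most $M/4$ succeed with probability at most $e^{-M/8}$.

## 4 Optima and Equilibria

Total benefit equals $\mathbb E\sum_Y|Y|^2$, where $Y$ ranges over the components of $G-K$. Hence an optimum has welfare at most $n^2$.

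To study equilibria, we split the value of a link into the connections it provides and the risk it brings. For $v\notin Z$, let $K_v$ be the set that $Z$ reaches in $G-v$. Player $v$ survives exactly when all her links to $K_v$ are closed. Given $K_v$, this has probability $q^{|N(v)\cap K_v|}$, and when it happens, $K=K_v$.

**Lemma 1.** *For every link $vw$ of $G$,*
$$\operatorname{val}(v,w)=\mathbb E[\operatorname{rel}(vw,v)]-\frac pq\,\mathbb E\big[\mathbf 1_{\{w\in K\}}X_v\big].$$

*Proof.* If $v\in Z$, all terms vanish. Otherwise condition on $K_v$. Let $j=|N(v)\cap K_v|$, and let $x$ and $x'$ be the sizes of the component of $v$ in $G-K_v$ and in $G-K_v-vw$.

If $w\notin K_v$, then $v$ survives with probability $q^j$ with or without the link. The difference in benefit is $q^j(x-x')$, which is the conditional expectation of $\operatorname{rel}(vw,v)$.

If $w\in K_v$, then $x=x'$, and the difference is $q^jx-q^{j-1}x=-\frac pq\,q^jx$. Here $q^jx$ is the conditional expectation of $X_v$. ∎

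## 5 Bilateral Link Formation

Under BLF both endpoints must want a link. This lets us charge the bridges of a surviving component to its links into $K$.

**Theorem 1.** *For every adversary, a sale-stable profile under BLF has at most $\lceil1/p\rceil(n-1)$ links.*

*Proof.* Let $k=\lceil1/p\rceil+1$, so that $k-2\ge q/p$. Suppose that $G$ has a $k$-edge-connected subgraph $H$ with at least two vertices.

For a component $Y$ of $G-K$, let $s_Y$ be the number of links of $H$ that are bridges of $G[Y]$. Let $\ell_Y$ be the number of links of $H$ between $Y$ and $K$. By Lemma 1,
$$\sum_{vw\in E(H)}\big(\operatorname{val}(v,w)+\operatorname{val}(w,v)\big)=\mathbb E\sum_Y|Y|\Big(s_Y-\frac pq\,\ell_Y\Big). \tag{2}$$

Suppose $s_Y\ge1$. Deleting these $s_Y$ bridges splits $Y$ into $s_Y+1$ parts, which the bridges join into a tree. Each part contains one endpoint of such a bridge and misses the other. Hence at least $k$ links of $H$ leave each part. Each of these links is one of the $s_Y$ bridges or ends in $K$, so
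$$\ell_Y\ge k(s_Y+1)-2s_Y\ge\frac qp\,s_Y .$$
Thus (2) is at most $0$, contradicting (1).

Consequently every subgraph with at least two vertices has a cut of at most $k-1$ links. Splitting along such cuts reduces $G$ to single vertices after $n-1$ splits. Therefore $m\le(k-1)(n-1)$. ∎

## 6 Unilateral Link Formation

Under ULF, the links between $Y$ and $K$ may all be owned by killed players, so the charging above fails. We look instead for a single player whose own links have non-positive total value.

### 6.1 When a Player Sells

If the link $ab$ is relevant for $a$, then the attack has separated $b$ from all other neighbors of $a$. We show that such an attack is likely to have killed several of those neighbors too, provided they are easy to reach from $N(b)$.

**Lemma 2.** *Let $a\in V$ and $R\subseteq N(a)$. For $b\in R$, let $\varphi_b$ be the probability that $N(b)\setminus\{a\}$ reaches fewer than $2q/p$ vertices of $R\setminus\{b\}$ in $G-a$. If $\varphi_b\le\frac12q^{\deg a}$ for all $b\in R$, then $\sum_{b\in R}\operatorname{val}(a,b)\le0$.*

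*Proof.* We may fix the seed set $Z$ and assume $a\notin Z$. For $t\ne a$, let $Y_t$ be the component of $t$ in $G-a-K_a$, with $Y_t=\emptyset$ if $t\in K_a$.

Suppose $a$ survives. Then $t$ counts towards $X_a$ exactly if $Y_t\cap N(a)\neq\emptyset$. It counts towards $\operatorname{rel}(ab,a)$ exactly if $Y_t\cap N(a)=\{b\}$. We apply Lemma 1 and drop the contribution of $a$ herself to $X_a$. This gives $\sum_{b\in R}\operatorname{val}(a,b)\le\sum_{t\ne a}\mathbb E[\xi_t]$, where
$$\xi_t=q^{|N(a)\cap K_a|}\Big(\sum_{b\in R}\mathbf 1_{\{Y_t\cap N(a)=\{b\}\}}-\frac pq\,|R\cap K_a|\,\mathbf 1_{\{Y_t\cap N(a)\ne\emptyset\}}\Big).$$

Fix $t$ and a possible value $Y$ of $Y_t$. We show that $\mathbb E[\xi_t\mid Y_t=Y]\le0$. This is clear unless $Y\cap N(a)=\{b\}$ for some $b\in R$, so assume that it is so.

Then $\xi_t\le1$ always, and $\xi_t\le-q^{\deg a}$ whenever $|R\cap K_a|\ge2q/p$. With $\varphi=\Pr[\,|R\cap K_a|<2q/p\mid Y_t=Y]$, we get
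$$\mathbb E[\xi_t\mid Y_t=Y]\le\varphi-(1-\varphi)\,q^{\deg a}.$$
The right side is at most $0$ if $\varphi\le\frac12q^{\deg a}$. It therefore suffices to prove $\varphi\le\varphi_b$.

Let $\partial Y$ be the set of vertices outside $Y\cup\{a\}$ that have a neighbor in $Y$. The event $Y_t=Y$ is the intersection of two events that depend on disjoint sets of links:

- all links between $Y$ and $\partial Y$ are closed;
- $Z$ reaches every vertex of $\partial Y$ in $G-a-Y$.

Call the second event $\mathcal I$. Let $\mathcal D$ be the event that $\partial Y$ reaches fewer than $2q/p$ vertices of $R\setminus\{b\}$ in $G-a-Y$. If $Y_t=Y$ and $|R\cap K_a|<2q/p$, then $\mathcal D$ occurs. Harris' inequality now gives
$$\varphi\le\Pr[\mathcal D\mid\mathcal I]\le\Pr[\mathcal D].$$

Finally, $N(b)\setminus\{a\}\subseteq Y\cup\partial Y$, while $R\setminus\{b\}$ is disjoint from $Y$. Take an open path in $G-a$ from the first set to the second. Its last vertex in $Y\cup\partial Y$ belongs to $\partial Y$, and from there on the path avoids $Y$. So $\mathcal D$ implies the event that defines $\varphi_b$, and $\Pr[\mathcal D]\le\varphi_b$. ∎

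### 6.2 Bounding the Number of Separating Players

We now work towards a player who satisfies Lemma 2. Fix $0<\mu\le2^{-13}$ and put
$$r=1-e^{-\mu},\qquad\sigma=10^{-10},\qquad k=\Big\lceil\frac{2}{\sigma\mu}\Big\rceil .$$
Note that $0.99\mu\le r\le\mu$. Up to and including Proposition 6, $G$ is any graph with $m\ge32kn$ links, each of which has one endpoint as its owner.

Choose a partition $V=A\cup B$ such that at least $m/4$ links have their owner in $A$ and their other endpoint in $B$. A uniformly random partition achieves this in expectation. Let $H$ be the bipartite graph of these links. The symbol $\deg$ continues to denote degree in $G$.

For $b\in B$, call the $k$ vertices of largest degree in $N_H(b)$ *senior at $b$*, breaking ties arbitrarily. If $|N_H(b)|\le k$, all of them are senior. The remaining vertices of $N_H(b)$ are *junior at $b$*. Thus, if $a$ is junior at $b$, there are $k$ seniors at $b$, all different from $a$ and of degree at least $\deg a$.

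Call $a\in A$ *rich* if $\deg a\ge k$ and $a$ is junior at $(\deg a)/16$ or more vertices. For rich $a$, let $\Delta_a$ be the power of two with $\Delta_a\le\deg a<2\Delta_a$. Fix a set $D_a$ of exactly $\Delta_a/16$ vertices at which $a$ is junior.

At most $kn$ links of $H$ have a senior owner, and at most $kn$ have an owner of degree below $k$. Of the others, at most $\sum_a(\deg a)/16\le m/8$ have an owner who is not rich. So at least $m/8-2kn\ge m/16$ links have a rich owner, and
$$\sum_{a\text{ rich}}\Delta_a\ge\frac m{32}. \tag{3}$$

For each value $\Delta$ taken by some $\Delta_a$, define
$$d=\Delta/16,\qquad L=\lceil100rd\rceil,\qquad\beta=rd/L .$$
Since $\Delta>k/2$, we have $d\ge32/\mu$ and $\frac1{101}\le\beta\le\frac1{100}$. The *experiment at scale $\Delta$* makes the following independent choices:

- each vertex of $B$ is *kept* with probability $1/L$;
- each link of $H$ is open with probability $r$;
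- each $x\in A$ with $\deg x\ge\Delta$ is *marked* with probability $\sigma$.

Let $\Gamma$ consist of $A$, the kept vertices, and the open links between them. A rich player $a$ with $\Delta_a=\Delta$ is *separating* if she is unmarked and $\Gamma$ contains a path $(x,b,a,b',x')$ whose ends are marked and lie in different components of $\Gamma-a$.

**Lemma 3.** *Some rich player $a$ is separating with probability at most $128\sigma$ in the experiment at scale $\Delta_a$.*

*Proof.* Fix a scale and an outcome. For each separating player, choose one path as in the definition and insert the link $xx'$ into a multigraph on the marked vertices.

Every link of this multigraph is a bridge. Indeed, suppose the link $xx'$ of player $a$ could be bypassed by other links. Replacing those links by their paths gives a walk from $x$ to $x'$ in $\Gamma$. The walk visits only marked vertices, vertices of $B$, and other separating players. It therefore avoids $a$, a contradiction.

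So the multigraph is a forest, and there are at most as many separating players as marked vertices. Take expectations, multiply by $\Delta$, and sum over the scales:
$$\sum_{a\text{ rich}}\Delta_a\Pr[a\text{ is separating}]\le\sigma\sum_\Delta\Delta\,|\{x:\deg x\ge\Delta\}|\le\sigma\sum_x2\deg x=4\sigma m .$$
The claim follows from (3). ∎

Fix such a player $a$, and let $d$, $L$, $\beta$ and $\Gamma$ refer to her scale. For distinct $b,b'\in D_a$, let $T=T(b,b')$ be the set of vertices of $A$ that $N_H(b)\setminus\{a\}$ reaches in $\Gamma-a-b-b'$. In particular, $N_H(b)\setminus\{a\}\subseteq T$. Put
$$\varepsilon(b,b')=\Pr\big[\,|T\cap N_H(b')|<1/\mu\,\big].$$

**Lemma 4.** *The average $\bar\varepsilon$ of $\varepsilon(b,b')$ over the $d(d-1)$ ordered pairs is at most $1/48$.*

*Proof.* Let $\mathcal F(b,b')$ be the event that all of the following hold.

1. $|T\cap N_H(b')|<1/\mu$, and no vertex of $D_a\setminus\{b,b'\}$ is adjacent to $a$ in $\Gamma$.
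2. Player $a$ is unmarked, $b$ and $b'$ are kept, and $ab$ and $ab'$ are open.
3. All links of $H$ from $b'$ to $T$ are closed.
4. There is an open link from $b$ to a marked senior $x$ at $b$. There is also an open link from $b'$ to a marked senior $x'\notin T$ at $b'$.

We first show that $\mathcal F(b,b')$ makes $a$ separating. We have $x\in T$ and $x'\notin T$, and $(x,b,a,b',x')$ is a path in $\Gamma$. A path from $x$ to $x'$ in $\Gamma-a$ would contain a step $(y,u,y')$ with $y\in T$, $u\in B$ and $y'\notin T$. Condition 3 excludes $u=b'$. The inclusion $N_H(b)\setminus\{a\}\subseteq T$ excludes $u=b$. The definition of $T$ excludes every other $u$.

Next we bound the probability of $\mathcal F(b,b')$. Expose which vertices of $B\setminus\{b,b'\}$ are kept, and the states of all links not incident with $b$ or $b'$. This determines $T$ and condition 1. By a union bound, condition 1 has probability at least $\varepsilon(b,b')-dr/L=\varepsilon(b,b')-\beta$.

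Given an exposure satisfying condition 1, the other three conditions depend on disjoint sets of unexposed choices.

- Condition 2 has probability $(1-\sigma)r^2/L^2$.
- Condition 3 has probability at least $(1-r)^{1/\mu}=1/e$.
- Each half of condition 4 has at least $k-1/\mu$ candidates, all of degree at least $\Delta_a$. It fails with probability at most $(1-\sigma r)^{k-1/\mu}\le e^{-0.99(2-\sigma)}<1/4$. So condition 4 has probability at least $1/2$.

Altogether,
$$\Pr[\mathcal F(b,b')]\ge\frac{r^2}{6L^2}\big(\varepsilon(b,b')-\beta\big).$$

On $\mathcal F(b,b')$, the neighbors of $a$ in $\Gamma$ that belong to $D_a$ are exactly $b$ and $b'$. So each outcome lies in at most two of these events. If $\bar\varepsilon>\beta$, we obtain
$$128\sigma\ \ge\ \frac{d(d-1)\,r^2}{12L^2}(\bar\varepsilon-\beta)\ \ge\ \frac{\beta^2}{13}(\bar\varepsilon-\beta).$$
In either case, $\bar\varepsilon\le\frac1{100}+13\cdot128\cdot101^2\,\sigma<\frac1{48}$. ∎

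### 6.3 Bounding the Number of Links

The experiment used only a $1/L$ fraction of $B$. Using all of $B$ makes the failure probability exponentially small.

**Lemma 5.** *Let $b,b'\in D_a$ be distinct, and let each link of $H$ be open independently with probability $r$. The probability that $N_H(b)\setminus\{a\}$ reaches fewer than $1/\mu$ vertices of $N_H(b')$ in $H-a$ is at most $\varepsilon(b,b')^L$.*

*Proof.* Consider a coloring of $B$ with $L$ colors. Let $f_i$ be the probability that $|T\cap N_H(b')|<1/\mu$ when the kept vertices are exactly those of color $i$.

These $L$ events depend on disjoint sets of links, and the event in the lemma implies all of them. Its probability is therefore at most
$$\prod_{i=1}^Lf_i\le\Big(\frac1L\sum_{i=1}^Lf_i\Big)^L .$$
For a uniformly random coloring, each $f_i$ has expectation $\varepsilon(b,b')$. So some coloring has $\frac1L\sum_if_i\le\varepsilon(b,b')$. ∎

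**Proposition 6.** *There is a non-empty set $R\subseteq D_a$ with the following property. Let each link of $G$ be open independently with probability $1-e^{-2\mu}$. For every $b\in R$, the probability that $N(b)\setminus\{a\}$ reaches fewer than $1/\mu$ vertices of $R\setminus\{b\}$ in $G-a$ is at most $\frac12e^{-2\mu\deg a}$.*

*Proof.* Call $b'\in D_a\setminus\{b\}$ a *partner* of $b$ if $\varepsilon(b,b')\le1/3$. By Lemma 4 and Markov's inequality, this fails for at most $d(d-1)/16$ ordered pairs.

Let $R$ consist of those $b\in D_a$ that have at most $(d-1)/4$ non-partners in $D_a\setminus\{b\}$. Then $|D_a\setminus R|\le d/4$. Each $b\in R$ has at least $3(d-1)/4-d/4\ge d/4$ partners in $R$.

Fix $b\in R$. We use only the links of $H$. We open them in two independent rounds, each with probability $r$, so that the total probability is $1-e^{-2\mu}$.

Call a partner $b'\in R$ *surrounded* if, in the first round, $N_H(b)\setminus\{a\}$ reaches at least $1/\mu$ vertices of $N_H(b')$ in $H-a$. By Lemma 5, each partner fails to be surrounded with probability at most $3^{-L}\le e^{-L}$. By Markov's inequality, except with probability $2e^{-L}$, at least half of the partners in $R$ are surrounded. Their number $M$ is then at least $d/8$.

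In the second round, each surrounded partner gets an open link to one of its reached neighbors with probability at least $1-(1-r)^{1/\mu}>1/2$. These events are independent because $H$ is bipartite. By Hoeffding's inequality, except with probability $e^{-M/8}\le e^{-d/64}$, more than $M/4\ge d/32\ge1/\mu$ partners are reached.

We have $L\ge99\mu d$ and $d/64\ge128\mu d$. Also $\mu d\ge32$ and $\deg a<32d$. So the total failure probability is at most
$$2e^{-L}+e^{-d/64}\le3e^{-99\mu d}\le\tfrac12e^{-64\mu d}\le\tfrac12e^{-2\mu\deg a}.\qquad∎$$

**Theorem 2.** *For every adversary, every $p\in(0,1)$ and every $\alpha>0$, a sale-stable profile under ULF has at most $Cn/p$ links, where $C=2\cdot10^{16}$. In particular, this holds for every Nash equilibrium.*

*Proof.* Put $\lambda=-\ln q\ge p$, and let
$$h=\lceil2^{12}\lambda\rceil,\qquad\mu=\frac{\lambda}{2h}\le2^{-13}.$$
If $h=1$, then $\mu\ge p/2$. Otherwise $h\le2^{13}\lambda$, so $\mu\ge2^{-14}$. In both cases $\mu\ge2^{-14}p$, which gives $32k\le C/p$. Moreover,
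$$\frac{2q}p=\frac2{e^\lambda-1}\le\frac2\lambda\le\frac1\mu .$$

Suppose that $m\ge32kn$, and take $a$ and $R$ from Proposition 6. Player $a$ owns all her links to $R$. Since $e^{-2\mu h}=q$, opening links with probability $p$ amounts to $h$ independent rounds with probability $1-e^{-2\mu}$ each.

If fewer than $2q/p$ vertices of $R\setminus\{b\}$ are reached in total, then fewer than $1/\mu$ are reached in each round on its own. Hence, for every $b\in R$,
$$\varphi_b\le\Big(\tfrac12e^{-2\mu\deg a}\Big)^h\le\tfrac12q^{\deg a}.$$
Lemma 2 gives $\sum_{b\in R}\operatorname{val}(a,b)\le0$. As $R$ is non-empty, this contradicts (1). ∎

## 7 Price of Anarchy

In this section the adversary is uniform, and $g$ denotes the size of a largest component of $G$.

**Lemma 7.** *Let $P$ and $Q$ be different components of $G$, with $v\in P$ and $w\in Q$. Adding the link $vw$ raises the benefit of $v$ by at least $|Q|(1-3g/n)$.*

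*Proof.* If the seed lies outside $P\cup Q$, then $X_v$ grows by $|Q|$. If it lies in $P$, then $X_v$ does not decrease. If it lies in $Q$, then $X_v$ can decrease only when $vw$ is open, and then by at most $|P|$. The gain is therefore at least
$$\frac{n-|P|-|Q|}n\,|Q|-\frac{|Q|}n\,p\,|P|\ \ge\ |Q|\Big(1-\frac{3g}n\Big).\qquad∎$$

Part (i) of the next proposition is a version of a result in [4]. We include the short proof.

**Proposition 8.**

*(i) A non-trivial NE under ULF with $n\ge48\alpha^2$ has $g\ge n/4$.*

*(ii) A PS profile under BLF with $\alpha<1$ has $g\ge(1-\alpha)n/3$.*

*Proof.* (i) Suppose $g<n/4$. A player outside a largest component does not gain by linking to it. So Lemma 7 gives $g(1-3g/n)\le\alpha$, and hence $g<4\alpha$.

Some player owns a link, so (1) and Lemma 1 give $\alpha\le g-1$. Together with $g(1-3g/n)\le\alpha$, this yields $n\le3g^2<48\alpha^2$, a contradiction.

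(ii) Otherwise $G$ is disconnected and $1-3g/n>\alpha$. By Lemma 7, a link between any two components would strictly help both endpoints. ∎

**Lemma 9.** *If $m\le cn/p$ for some $c>0$, then total benefit is at least $(q/2)^{8c}g^2/16$.*

*Proof.* Take a spanning tree of a largest component. Let $x$ be a centroid of the tree, that is, a vertex whose removal leaves pieces of size at most $g/2$. For every $z\ne x$, the component of $x$ in $G-z$ has at least $g/2$ vertices.

At least $n/2-1\ge n/4$ vertices $z\ne x$ have degree at most $4c/p$. If such a $z$ is the seed, then $K=\{z\}$ with probability at least $q^{4c/p}$. So total benefit is at least $q^{4c/p}g^2/16$.

Finally, $q^{1/p}\ge(q/2)^2$. Indeed, $q^{1/p}\ge1/4$ for $p\le1/2$, and $q^{1/p}\ge q^2$ for $p\ge1/2$. ∎

**Theorem 3.** *Let the adversary be uniform.*

*(i) Under ULF with $n\ge48\alpha^2$, every non-trivial NE has welfare at least*
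$$\frac{(q/2)^{8C}}{256}\,n^2-\frac{C\alpha}{p}\,n .$$

*(ii) Under BLF with $\alpha<1$, every PS profile has welfare at least*
$$\frac{(q/2)^{16}(1-\alpha)^2}{144}\,n^2-\frac{4\alpha}{p}\,n .$$

*For fixed $p$ and $\alpha$ and $n\to\infty$, these equilibria have $\Theta(n)$ links and welfare $\Theta(n^2)$, and the price of anarchy is $O(1)$.*

*Proof.* For (i), combine Proposition 8(i) with Lemma 9 for $c=C$, which applies by Theorem 2. Then subtract the building cost $\alpha m$.

For (ii), Theorem 1 gives $m\le2n/p$. Combine Proposition 8(ii) with Lemma 9 for $c=2$, and subtract the building cost $2\alpha m$.

The last statement follows because $m\ge g-1$ and no profile has welfare above $n^2$. ∎

The restrictions in Theorem 3 are needed. For $\alpha\ge1$, the empty graph is both a NE and PS, and its welfare is $n-1$.

## 8 Lower Bound on the Number of Links

We finish by showing that Theorems 1 and 2 have the right order in both $n$ and $p$.

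**Theorem 4.** *Let $p\le1/8$ and $k=\lfloor1/(4p)\rfloor$, and let $G_0$ be any $k$-regular graph on $V$. There are an adversary and a link cost $\alpha>0$ for which $G_0$ is a NE under ULF, with any assignment of owners, and PS under BLF. This graph has $nk/2=\Omega(n/p)$ links.*

*Proof.* The adversary picks a link of the fixed graph $G_0$ uniformly at random and seeds all vertices except its two endpoints.

Fix a player $v$, and consider graphs that differ from $G_0$ only in links at $v$. Suppose $v$ is adjacent to $i$ of her $k$ neighbors in $G_0$ and to $j$ other vertices. Condition on $v$ not being a seed, since otherwise her benefit is $0$.

The other unseeded vertex $y$ is uniform among her neighbors in $G_0$. All $k-1$ links from $y$ to seeds are closed with probability $\rho=q^{k-1}\ge3/4$. The conditional benefit of $v$ is
$$q^j\Big[\frac ik\,q^{i-1}\big(2\rho+(1-\rho)q\big)+\Big(1-\frac ik\Big)q^i\Big]=q^{i+j}\Big(1+\frac{i\eta}k\Big),$$
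where $\eta=\rho(2-q)/q\ge3/4$.

This expression is strictly decreasing in $j$. Raising $i<k$ by one multiplies it by at least
$$q\Big(1+\frac{\eta}{k(1+\eta)}\Big)\ge(1-p)\Big(1+\frac{12p}7\Big)>1 .$$
So every change to the neighborhood of $v$ lowers her benefit by at least some $\delta>0$, which can be taken to be the same for all players. Such a change saves at most $k\alpha$ in building cost. Any $\alpha<\delta/k$ therefore has the required property. ∎

## References

[1] V. Bala, S. Goyal. A noncooperative model of network formation. *Econometrica* 68 (2000), 1181–1229.

[2] L. Blume, D. Easley, J. Kleinberg, R. Kleinberg, É. Tardos. Network formation in the presence of contagious risk. *ACM EC*, 2011.

[3] N. Doubez, P. Lenzner, M. Wunderlich. Optimal welfare in noncooperative network formation under attack. *AAAI*, 2026. arXiv:2511.10845.

[4] Y. Chen, S. Jabbari, M. Kearns, S. Khanna, J. Morgenstern. Network formation under random attack and probabilistic spread. *IJCAI*, 2019, 180–186. arXiv:1906.00241.

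[5] S. Goyal, S. Jabbari, M. Kearns, S. Khanna, J. Morgenstern. Strategic network formation with attack and immunization. *WINE*, 2016, 429–443. arXiv:1511.05196.

[6] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56 (1960), 13–20.

[7] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[8] M. O. Jackson, A. Wolinsky. A strategic model of social and economic networks. *J. Econ. Theory* 71 (1996), 44–74.

[9] D. R. Karger, P. N. Klein, R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. *J. ACM* 42 (1995), 321–328.

[10] L. Kliemann. The price of anarchy for network formation in an adversary model. *Games* 2 (2011), 302–332. arXiv:1202.5025.

[11] L. Kliemann. The price of anarchy in bilateral network formation in an adversary model. *SAGT*, 2013. arXiv:1308.1832.
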